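\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Cell}{\operatorname{Cell}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ptyx}{\mathsf{Ptyx}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}

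\title{Measurable ptykes from Woodin cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jeon constructed a measurable dilator from an iterable rank-into-rank embedding. He conjectured that a Woodin cardinal below a measurable cardinal is enough, and that $n$ Woodin cardinals below a measurable cardinal give a measurable $n$-ptyx. We prove both conjectures, with a sharp in place of the measurable cardinal. The measures can have any prescribed completeness below the first Woodin cardinal. The hypothesis of $n$ Woodin cardinals alone is insufficient, even in consistency strength.
\end{abstract}
\maketitle

\section{Introduction}

Martin's proof \cite{Martin70} of $\bfPi^1_1$-determinacy from a measurable cardinal $\kappa$ has two ingredients. A $\bfPi^1_1$-statement says that some linear order is a well-order, and the embeddings of a finite linear order into $\kappa$ carry a measure that depends only on the isomorphism type of that order. Martin \cite{Martin80} later derived $\bfPi^1_2$-determinacy from an iterable rank-into-rank embedding. Martin and Steel \cite{MS89} then derived $\bfPi^1_{n+1}$-determinacy from $n$ Woodin cardinals below a measurable cardinal.

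The first ingredient has a counterpart at every projective level. Girard's \emph{dilators} \cite{Girard81} play the part of well-orders for $\Pi^1_2$-statements, and his \emph{$n$-ptykes} \cite{GR85} do so for $\Pi^1_{n+1}$-statements. A $0$-ptyx is a well-order and a $1$-ptyx is a dilator. Kechris \cite{Kechris} proposed a counterpart of the second ingredient. A dilator $\Phi$ is \emph{measurable} if the embeddings of each finite dilator into $\Phi$ carry a measure, these measures cohere along all embeddings between finite dilators, and every countable dilator can be embedded into $\Phi$ so as to meet countably many given large sets.

This asks for more than a homogeneous tree. The Martin--Steel construction attaches measures to the initial segments of a real that codes a dilator, so the measures depend on the order in which the terms are listed. A measurable dilator permits no such dependence.

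Jeon \cite{Jeon} extracted a measurable dilator from Martin's rank-into-rank proof, and we know of no earlier construction from a weaker large cardinal. In \cite[\S7]{Jeon} he made three conjectures about Woodin cardinals: a Woodin cardinal $\delta$ below a measurable cardinal gives a measurable dilator; its measures can be made $\gamma$-complete for each $\gamma<\delta$; and $n$ Woodin cardinals below a measurable cardinal give a measurable $n$-ptyx. We prove all three from a weaker hypothesis. Below, \emph{$\gamma$-measurable} means that the measures are $\gamma$-complete and that the embedding property holds for all ptykes with fewer than $\gamma$ terms (Definition~\ref{def:measurable}).

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\delta_1<\dots<\delta_n=\delta$. Suppose that $V_\delta^\sharp$ exists and that each $\delta_i$ is Woodin in $L(V_\delta)$. Then there is an $n$-ptyx that is $\gamma$-measurable for every uncountable cardinal $\gamma<\delta_1$. In particular, this holds if $\delta_1,\dots,\delta_n$ are Woodin cardinals below a measurable cardinal.
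\end{theorem}

The number of Woodin cardinals is the right one. We show in Corollary~\ref{cor:strength} that the consistency strength of a measurable $n$-ptyx lies strictly between that of $n$ Woodin cardinals and that of $n$ Woodin cardinals below a measurable cardinal.

The proof has two parts. The first represents every $n$-ptyx by a labelled tree. For dilators this goes back to Girard's dendroids \cite{Girard81}, and we follow Jeon's version, the \emph{dendrogram} \cite[\S3.4]{Jeon}. We know of no reference for higher ptykes, so we give a proof for all $n$.

The second part uses one Woodin cardinal to pass from measures at one level to measures at the next. The target is a variant of the Martin--Solovay tree \cite{MSo69}. From Martin and Jeon we take the plan of integrating along a dendrogram, where the object chosen at a node determines the measures used at its children. Their objects are elementary embeddings between rank initial segments. Ours, called \emph{states}, are nested families of ultrafilters. To build and use them, we adapt the exchange of types in the one-step lemma of Martin and Steel \cite{MS89}; see also \cite{Neeman}. No iteration tree is needed. The final measures are finite dependent products of ultrafilters in $V$, which makes coherence and completeness easy to check.

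We work in $\ZFC$ throughout, whereas Jeon's construction uses only dependent choice.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Elementary embeddings}

In this section, we fix our conventions on Woodin cardinals and measures.

\subsection{Woodin cardinals}

\begin{definition}
Let $\delta$ be a limit of inaccessible cardinals, $A\subseteq V_\delta$, and $\kappa<\eta<\delta$. An elementary embedding $j\colon V\to M$ into a transitive class, with critical point $\kappa$, is \emph{$(A,\eta)$-strong} if
\[
\eta<j(\kappa),\qquad V_\eta\subseteq M,\qquad j(A\cap V_\kappa)\cap V_\eta=A\cap V_\eta .
\]
We call $\kappa$ \emph{$A$-strong} if for every $\eta\in(\kappa,\delta)$ some extender in $V_\delta$ gives an $(A,\eta)$-strong embedding with critical point $\kappa$.

Let $W$ be an inner model of $\ZF$ with $V_\delta\in W$. We say $\delta$ is \emph{Woodin in $W$} if the $A$-strong cardinals are unbounded in $\delta$ for every $A\in\calP(V_\delta)\cap W$.
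\end{definition}

For $W=V$ this is a standard characterization of Woodin cardinals \cite[\S26]{Kanamori}. Being $A$-strong is first-order over $(V_\delta,\in,A)$, so $W$ computes it correctly. If $\delta'<\delta$ is Woodin in $L(V_\delta)$, then $\delta'$ is Woodin in $V$.

We use $V_\delta^\sharp$ in the following form. There is a closed proper class $I$ of ordinals that are indiscernible in $L(V_\delta)$ for formulas with parameters from $V_\delta\cup\{V_\delta\}$, and every element of $L(V_\delta)$ is definable there from such parameters and finitely many members of $I$. A measurable cardinal above $\delta$ implies that $V_\delta^\sharp$ exists.

\subsection{Measure quantifiers}

A \emph{measure} is a countably complete ultrafilter, possibly principal. We write $\forall(\mu)x\,\phi(x)$ for $\{x\mid\phi(x)\}\in\mu$. If a function $r$ is defined $\mu$-almost everywhere, then $r_*\mu=\{X\mid r^{-1}[X]\in\mu\}$ is the \emph{image} of $\mu$.

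A finite string of measure quantifiers, in which each measure may depend on the earlier variables, defines a measure. This measure is $\rho$-complete if all measures in the string are. A quantifier can be deleted if neither the formula nor any later measure depends on its variable.

\section{Ptykes}

In this section, we define ptykes and represent them by trees. No large cardinals are used.

\subsection{Defining ptykes}

\begin{definition}[Girard]
$\Ptyx_0$ is the category of well-orders and strictly increasing maps. $\Ptyx_{n+1}$ is the category of functors $\Ptyx_n\to\Ptyx_0$ that preserve direct limits and pullbacks, with natural transformations as morphisms. The objects of $\Ptyx_n$ are \emph{$n$-ptykes}, and its morphisms are \emph{embeddings}. A \emph{term} of a ptyx is a minimal nonempty subptyx. The \emph{size} of a ptyx is the number of its terms.
\end{definition}

For $n=1$ these are the usual dilators, embeddings and terms; see \cite[\S3.1]{Jeon}. As with dilators, a ptyx is determined by its values at finite ptykes, so it is coded by a set.

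\subsection{Dendrograms}

All trees have a root and height at most $\omega$, and $x^-$ is the immediate predecessor of $x$. A \emph{subtree} contains the root and is closed under predecessors.

\begin{definition}
A \emph{label system} is a countable tree $\Lambda$ in which the children of each node are partitioned into nonempty sets called \emph{slots}. Its nodes are \emph{labels}, and the labels without children are \emph{terminal}.

A \emph{$\Lambda$-tree} is a tree $D$ with a map $\ell\colon D\to\Lambda$ that preserves the root and immediate predecessors, together with a linear order on each row. Here the \emph{row} given by $z\in D$ and a slot $S$ of $\ell(z)$ is the set of children of $z$ with label in $S$. An \emph{embedding} is an injection that preserves the root, immediate predecessors, labels and the orders on rows. A node is \emph{terminal} if its label is. We say $D$ is \emph{pruned} if every node other than the root is terminal or has a terminal descendant.

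A \emph{gap} $g$ of a finite $\Lambda$-tree $b$ consists of a node $z\in b$, a slot of $\ell(z)$, and a division of the corresponding (possibly empty) row into an initial and a final segment. If $b$ is a subtree of $X$, then $I_g^X$ is the set of nodes of $X\setminus b$ in that row that lie between the two segments.
\end{definition}

Fix an enumeration of the slots of $\Lambda$. The \emph{level order} of $D$ compares nodes first by height, then recursively by their immediate predecessors, then by slot, and finally within their row. Embeddings preserve the level order. It is a well-order whenever all rows are well-ordered.

\begin{definition}
We define label systems $\Lambda_n\subseteq V_\omega$ by recursion, and we call a $\Lambda_n$-tree an \emph{$n$-predendrogram}. The system $\Lambda_0$ consists of a root and one child. Thus a $0$-predendrogram is just a linear order.

The labels in $\Lambda_{n+1}$ are the root $\varnothing$ and the sequences
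\[
s=\lag g_0,\lambda_0,g_1,\dots,\lambda_{k-1},g_k\rag
\]
that describe a chain $b_0\subseteq\dots\subseteq b_k$ of finite $n$-predendrograms as follows.
\begin{enumerate}
\item $b_0$ consists of a root only.
\item For $i<k$, $g_i$ is a gap of $b_i$ and $\lambda_i$ is a label in the slot of $g_i$. The tree $b_{i+1}$ results from inserting a new node, named $i$, with label $\lambda_i$ into $g_i$.
\item Either $g_k$ is a gap of $b_k$, or $g_k=\bot$ and $b_k$ is pruned.
\end{enumerate}
Put $b_s=b_k$ and $b_\varnothing=b_0$. We get $s^-$ by deleting the last two entries of $s$, with $s^-=\varnothing$ if $k=0$. Two labels lie in the same slot if they differ at most in the last entry.
\end{definition}

By induction on $n$, every label has a terminal extension and every finite $n$-predendrogram extends to a finite pruned one. The terminal labels of $\Lambda_{n+1}$ are those that end in $\bot$. For a node $x$ we write $b_x=b_{\ell(x)}$. For an infinite branch $B$ we write $b_B=\bigcup_{x\in B}b_x$.

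\begin{definition}
An $n$-predendrogram is an \emph{$n$-dendrogram} if its rows are well-ordered and, when $n\ge1$, it has no infinite branch $B$ for which $b_B$ is an $(n-1)$-dendrogram.
\end{definition}

Finite predendrograms are dendrograms, and so is every predendrogram that embeds into a dendrogram. A label in $\Lambda_1$ records where each new parameter falls among the earlier ones. So pruned $1$-dendrograms are the dendrograms of \cite{Jeon} with a root attached.

\begin{definition}
Let $D$ be an $(n+1)$-predendrogram and $X$ an $n$-predendrogram. Then $\Dec(D)(X)$ is the set of pairs $(x,e)$ such that $x\in D$ is terminal and $e\colon b_x\to X$ is an embedding. If $x_0,\dots,x_k=x$ are the nodes other than the root on the path to $x$, we identify $(x,e)$ with
\[
\lag x_0,e(0),x_1,\dots,e(k-1),x_k\rag .
\]
We compare two such sequences at their first difference. Embeddings of $D$ and of $X$ act entrywise.
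\end{definition}

At the first difference, the two entries lie in a common row of $D$ or of $X$. Hence $\Dec(D)(X)$ is linearly ordered.

\begin{lemma}\label{lem:amalgam}
Let an $n$-dendrogram $Z$ be the union of finite subtrees $b_i$ for $i<\omega$. Let $a_i\supseteq b_i$ be finite pruned $n$-predendrograms. Then there are a pruned $n$-dendrogram $X\supseteq Z$ and embeddings $e_i\colon a_i\to X$ fixing $b_i$ such that, for each gap $g$ of $b_i$, all of $e_i[I^{a_i}_g]$ lies above all of $I^Z_g$.
\end{lemma}
\begin{proof}
Attach disjoint copies of the sets $a_i\setminus b_i$ to $Z$. Place the nodes of $I_g^{a_i}$ just before the upper endpoint of $g$, or at the end of the row if $g$ has no upper endpoint. Order the nodes that are put in the same place by $i$ first, and then as in $a_i$. Each inserted block has order type at most $\omega$, so the rows are well-ordered. A new node has finitely many descendants, so every infinite branch lies in $Z$. Finally, $X$ is the union of the pruned trees $e_i[a_i]$.
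\end{proof}

\begin{proposition}\label{prop:dec}
A pruned $(n+1)$-predendrogram $D$ is a dendrogram if and only if $\Dec(D)(X)$ is well-ordered for every pruned $n$-dendrogram $X$.
\end{proposition}
\begin{proof}
Let $D$ and $X$ be dendrograms. Along an infinite descending sequence in $\Dec(D)(X)$, the entries stabilize one after another, because rows are well-ordered. The limit gives an infinite branch $B$ of $D$ and an embedding $b_B\to X$. Then $b_B$ is a dendrogram, which is a contradiction.

Conversely, suppose that $D$ is not a dendrogram. Assume first that $x_0>x_1>\cdots$ in some row. All $b_{x_i}$ equal one tree $Z$. Choose terminal nodes $w_i$ extending $x_i$, and apply Lemma~\ref{lem:amalgam} with $b_i=Z$ and $a_i=b_{w_i}$. The pairs $(w_i,e_i)$ descend in $\Dec(D)(X)$.

Otherwise there is an infinite branch $x_0,x_1,\dots$, with the root omitted, such that $Z=\bigcup_i b_{x_i}$ is a dendrogram. Choose $w_i$ as before, and apply the lemma with $b_i=b_{x_i}$ and $a_i=b_{w_i}$. The sequences $(w_i,e_i)$ and $(w_{i+1},e_{i+1})$ agree through the entry $x_i$. Their next entries satisfy $e_i(i)>i=e_{i+1}(i)$ in $X$. So they descend again.
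\end{proof}

\subsection{Structure of ptykes}

\begin{theorem}\label{thm:structure}
For every $n$, $\Ptyx_n$ is equivalent to the category of pruned $n$-dendrograms. Given this equivalence for $n$, the one for $n+1$ is $\Dec$.
\end{theorem}

Under this equivalence, subptykes correspond to pruned subtrees and terms correspond to terminal nodes. The case $n=0$ is trivial. For the rest of this subsection we assume the theorem for $n$ and identify $n$-ptykes with pruned $n$-dendrograms.

In this category, direct limits are directed unions. The pullback of two pruned subtrees is the largest pruned subtree of their intersection. It follows that a functor $P$ into well-orders is an $(n+1)$-ptyx exactly when it has \emph{supports}: each $\sigma\in P(X)$ has a finite pruned subtree $\supp\sigma\subseteq X$ such that, for pruned $Y\subseteq X$, $\sigma$ comes from $P(Y)$ iff $\supp\sigma\subseteq Y$. In $\Dec(D)(X)$ the support of $(x,e)$ is $e[b_x]$. So $\Dec$ sends pruned dendrograms to ptykes, by Proposition~\ref{prop:dec}.

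Let $\bbU$ be the countable $n$-predendrogram in which every row is a copy of $\mathbb{Q}$, with each label of the slot occurring densely. It is pruned. Let $G$ be its automorphism group, and let $G_b$ be the pointwise stabilizer of a finite subtree $b$. A back-and-forth argument gives the following.
\begin{enumerate}
\item[(U1)] If $b\subseteq a$ are finite $n$-predendrograms, every embedding $b\to\bbU$ extends to $a$. Every isomorphism between finite subtrees of $\bbU$ extends to an element of $G$.
\item[(U2)] Consider a row whose parent is in $b$, and its Dedekind completion $\mathbb{R}$. The only points of the completion that $G_b$ fixes are the nodes of $b$.
\end{enumerate}

Let $P$ be an $(n+1)$-ptyx. Let $P(\bbU)$ be the linear order that is the direct limit of $P(a)$ over the finite pruned $a\subseteq\bbU$. The group $G$ acts on it by order automorphisms. The element $h\sigma$ depends only on $h\res\supp\sigma$, and its support is $h[\supp\sigma]$. By (U1), $G_b$ fixes $\sigma$ iff $\supp\sigma\subseteq b$.

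Consequently, every $G$-equivariant strictly increasing map $P(\bbU)\to P'(\bbU)$ preserves supports. It therefore restricts to maps $P(a)\to P'(a)$, which are natural in $a$ by (U1) and extend to all arguments by direct limits. So such maps are the same as embeddings $P\to P'$.

A \emph{$b$-orbital} is the convex hull of a $G_b$-orbit in $P(\bbU)$. The $b$-orbitals are $G_b$-invariant and partition $P(\bbU)$. The $b$-orbital of $\sigma$ is $\{\sigma\}$ iff $\supp\sigma\subseteq b$. The next lemma finds the parameter that has the highest priority once $b$ is fixed.

\begin{lemma}\label{lem:priority}
Let $C$ be a $b$-orbital with more than one element. There are a unique gap $g$ of $b$ and a unique weakly increasing $G_b$-equivariant map $\pi\colon C\to I^\bbU_g$. Moreover, $\pi(\tau)\in\supp\tau$ for all $\tau\in C$.
\end{lemma}
\begin{proof}
Suppose that $\pi$ and $\pi'$ are two such maps, possibly into different gaps, and $\pi(\tau)\ne\pi'(\tau)$. By (U1), some $h\in G_b$ moves $\pi(\tau)$ up and $\pi'(\tau)$ down. Then $h\tau>\tau$ and $h\tau<\tau$. This proves uniqueness.

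For existence, fix $\sigma\in C$ and put $a=b\cup\supp\sigma$. Let $Y$ be the set of nodes of $a\setminus b$ whose parent is in $b$. It is nonempty. Below, $e,e',\dots$ range over embeddings $a\to\bbU$ that fix $b$. Write $\sigma_e=h\sigma$ for any $h\in G$ extending $e$. We first find $y\in Y$ such that
\begin{equation}\label{eq:dictator}
e(y)<e'(y)\implies\sigma_e<\sigma_{e'}.
\end{equation}

Call $e$ and $e'$ \emph{close} if $e(u)\ne e'(u)$ for all $u\in Y$, and
\[
\max(e(u),e'(u))<\min(e(v),e'(v))
\]
whenever $u<v$ are members of $Y$ in one row. The ranges of close embeddings meet only in $b$, so $\sigma_e\neq\sigma_{e'}$. The isomorphism type of a close pair is determined by
\[
A(e,e')=\{u\in Y\mid e(u)<e'(u)\}.
\]
By (U1) there is thus a family $\calA\subseteq\calP(Y)$ such that, for close pairs, $\sigma_e<\sigma_{e'}$ iff $A(e,e')\in\calA$. We check that $\calA$ is an ultrafilter, as in the ultrafilter proof of Arrow's theorem \cite{KS72}.

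Exactly one of $A$ and $Y\setminus A$ belongs to $\calA$, by linearity. Next, $Y\in\calA$. Otherwise take pairwise close $e_0,e_1,\dots$ with $e_i(u)$ increasing in $i$ for every $u\in Y$. The tree $X=\bigcup_i e_i[\supp\sigma]$ is pruned, has finite height, and has well-ordered rows. So it is a dendrogram, yet the $\sigma_{e_i}$ descend in $P(X)$.

Finally, let $A,A'\in\calA$ and $A\cap A'\subseteq Z\subseteq A\cup A'$. Working in disjoint small intervals around the members of $Y$, choose pairwise close $e,e',e''$ with
\[
A(e,e')=A,\qquad A(e',e'')=A',\qquad A(e,e'')=Z.
\]
Transitivity gives $Z\in\calA$. Hence $\calA$ is closed under intersections and, taking $A'=Y$, under supersets.

Since $Y$ is finite, $\calA$ is generated by some $y\in Y$. This proves \eqref{eq:dictator} for close pairs. Now let $e,e'$ be arbitrary with $e(y)<e'(y)$. Move each $e(u)$, for $u\in Y$, linearly to $e'(u)$ in $N$ equal steps. Throughout the motion, the distances of these points from each other and from the nodes of $b$ in the same row have a positive lower bound. Take $N$ large, perturb the intermediate points slightly to nodes with the right labels, and extend to $a$ by (U1). We get a chain from $e$ to $e'$ in which consecutive embeddings are close and the image of $y$ increases. This proves \eqref{eq:dictator}.

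Let $g$ be the gap containing $y$. For $\tau\in C$ put
\[
\pi(\tau)=\sup\{e(y)\mid\sigma_e\le\tau\},
\]
computed in the completion of the row. There are $e,e'$ with $\sigma_e\le\tau\le\sigma_{e'}$, and then $e(y)\le\pi(\tau)\le e'(y)$ by \eqref{eq:dictator}. The map $\pi$ is weakly increasing and $G_b$-equivariant. In particular, $G_{b\cup\supp\tau}$ fixes $\pi(\tau)$. By (U2), $\pi(\tau)$ is a node in $I_g^\bbU\cap\supp\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We define an inverse $\Cell$ of $\Dec$. For $\sigma\in P(\bbU)$, let $c_0$ consist of the root of $\bbU$. Given $c_i$, let $C_i$ be the $c_i$-orbital of $\sigma$. If $C_i\ne\{\sigma\}$, take $g_i$ and $\pi$ from Lemma~\ref{lem:priority} and put $y_i=\pi(\sigma)$ and $c_{i+1}=c_i\cup\{y_i\}$. If $C_i=\{\sigma\}$, put $g_i=\bot$ and stop. The $c_i$ increase within $\supp\sigma$, so we do stop, and we stop when $c_i=\supp\sigma$. Call the sequences
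\[
\lag C_0,y_0,\dots,y_{i-1},C_i\rag
\]
the \emph{stages} of $\sigma$. By uniqueness in the lemma, $h\in G$ sends the stages of $\sigma$ to those of $h\sigma$.

The nodes of $\Cell(P)$ are a root and the $G$-orbits of stages. The predecessor is given by truncation. The label of the orbit of the displayed stage is $\lag g_0,\ell(y_0),\dots,g_i\rag$, where $y_j$ is renamed $j$.

For each node $x$ other than the root and each embedding $e\colon b_x\to\bbU$, exactly one stage in $x$ has $y_j=e(j)$ for all $j$. Existence follows from (U1). Uniqueness holds because an automorphism fixing all the $y_j$ preserves all the $C_j$. Two distinct nodes in one row have the same tree $b_x$. Their stages for a common $e$ differ only in the last entries, which are disjoint convex sets. We order the two nodes as these sets are ordered; by (U1) this does not depend on $e$. Thus $\Cell(P)$ is a pruned $(n+1)$-predendrogram.

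Send $\sigma$ to the pair formed by the orbit of its last stage and the map $j\mapsto y_j$. This is an equivariant surjection $P(\bbU)\to\Dec(\Cell(P))(\bbU)$. It is strictly increasing. Indeed, if the stages of two elements first differ at an orbital, we use the definition of the row order; if they first differ at some $y_i$, we use the monotonicity of $\pi$. So $P\cong\Dec(\Cell(P))$, and $\Cell(P)$ is a dendrogram by Proposition~\ref{prop:dec}.

Let $\phi\colon P(\bbU)\to P'(\bbU)$ be equivariant and strictly increasing. The $b$-orbital of $\sigma$ is the preimage of the $b$-orbital of $\phi(\sigma)$, and one is a singleton iff the other is. Otherwise, the corresponding maps satisfy $\pi=\pi'\circ\phi$ by uniqueness. So $\phi$ carries stages to stages and induces an embedding $\Cell(P)\to\Cell(P')$. This makes $\Cell$ a functor and the isomorphism above natural.

It remains to compute the stages of $\sigma=\lag x_0,e(0),\dots,x_k\rag$ in $\Dec(D)(\bbU)$. Suppose inductively that $y_j=e(j)$ for $j<i$. The set of sequences that agree with $\sigma$ through $x_i$ is convex and $G_{c_i}$-invariant. If $i=k$, it is a singleton. If $i<k$, taking the next entry is a weakly increasing equivariant map into a gap, and $G_{c_i}$ moves any node of that gap arbitrarily far in both directions. Hence this set is $C_i$, and $y_i=e(i)$. Since $D$ is pruned, we obtain a natural isomorphism $\Cell(\Dec(D))\cong D$.
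\end{proof}

\section{Measurable ptykes}

In this section, we define measurable ptykes and record their consequences for determinacy. We write $\Phi^d$ for the set of embeddings of $d$ into $\Phi$.

\subsection{Measure families}

\begin{definition}\label{def:measurable}
Let $\gamma$ be an uncountable cardinal. An $n$-ptyx $\Phi$ is \emph{$\gamma$-measurable} if there are $\gamma$-complete measures $\mu_d$ on $\Phi^d$, for all finite $n$-ptykes $d$, with the following properties.
\begin{enumerate}
\item (Coherence) For every embedding $f\colon d\to d'$, the image of $\mu_{d'}$ under $e\mapsto e\circ f$ is $\mu_d$.
\item ($\gamma$-completeness) Let $D$ be an $n$-ptyx of size less than $\gamma$, and let $X_d\in\mu_d$ for each finite subptyx $d\subseteq D$. Then there is an embedding $e\colon D\to\Phi$ with $e\res d\in X_d$ for all such $d$.
\end{enumerate}
We say \emph{measurable} for $\omega_1$-measurable.

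A \emph{$\gamma$-family} on an $n$-dendrogram $\Phi$ is defined in the same way, with $n$-dendrograms and subtrees, pruned or not, in place of $n$-ptykes and subptykes.
\end{definition}

By (2), a measurable $n$-ptyx embeds every countable $n$-ptyx. So for $n=1$ this is Kechris's notion as stated in \cite[\S4.1]{Jeon}.

\begin{lemma}\label{lem:transfer}
If an $n$-dendrogram $\Phi$ carries a $\gamma$-family, then its largest pruned subtree represents a $\gamma$-measurable $n$-ptyx. Carrying a $\gamma$-family, and being $\gamma$-measurable, both pass upward along embeddings.
\end{lemma}
\begin{proof}
An embedding of a pruned tree has its range in the largest pruned subtree, so the first claim follows from Theorem~\ref{thm:structure}. For the second, take the images of the measures under composition with the given embedding.
\end{proof}

\subsection{Measurable ptykes and determinacy}

The results of this subsection are needed only for the lower bound. The lemma is a form of Girard's completeness theorem, and the case $n=1$ of the lemma and of the determinacy claim is in \cite[\S4.4]{Jeon}.

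\begin{lemma}\label{lem:complete}
For every $\bfPi^1_{n+1}$ set $A\subseteq\omega^\omega$ there are finite pruned $n$-dendrograms $d_s$, for $s\in\omega^{<\omega}$, which increase with $s$ and satisfy
\[
x\in A\iff d_x=\textstyle\bigcup_k d_{x\res k}\text{ is a dendrogram.}
\]
We may take $d_\varnothing$ to consist of a root only.
\end{lemma}
\begin{proof}
For $n=0$, use the Kleene--Brouwer order. For the inductive step, let $A=\{x\mid\forall y\,(x,y)\notin A'\}$, where $A'$ is $\bfPi^1_{n+1}$ and is represented by trees $d_{s,t}$ with $|s|=|t|$. Enumerate $\omega^{<\omega}$ as $t_0,t_1,\dots$ with $|t_i|\le i$. For $s\in\omega^{\le\omega}$ and a pruned $n$-dendrogram $X$, let $P_s(X)$ consist of the pairs $(t_i,e)$ with $i<|s|$ and $e\colon d_{s\res|t_i|,t_i}\to X$ an embedding. View $(t,e)$ as the sequence
\[
\lag t(0),\ e\res d_{s\res1,t\res1},\ t(1),\ e\res d_{s\res2,t\res2},\ \dots\rag
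\]
and use the Kleene--Brouwer order. Here embeddings with a common domain are compared lexicographically in the level orders.

Each $P_s$ is a functor with supports. For finite $s$, it is an $(n+1)$-ptyx with $|s|$ terms. For infinite $x$, $P_x(X)$ is ill-founded iff some $d_{x,y}$ embeds into $X$. So all $P_x(X)$ are well-ordered iff no $d_{x,y}$ is a dendrogram, that is, iff $x\in A$. By Theorem~\ref{thm:structure}, the $P_s$ for finite $s$ are represented by an increasing family of finite pruned dendrograms $d_s$. Then $\Dec(d_x)\cong P_x$, and Proposition~\ref{prop:dec} applies.
\end{proof}

\begin{proposition}\label{prop:det}
If there is a measurable $n$-ptyx, then every $\bfPi^1_{n+1}$ set is homogeneously Suslin and determined, and there is a measurable cardinal.
\end{proposition}
\begin{proof}
Let $\Phi$ be measurable, and let $A$ and $d_s$ be as in Lemma~\ref{lem:complete}. The pairs $(s,e)$ with $e\in\Phi^{d_s}$ form a tree under restriction. Its projection is the set of $x$ such that $d_x$ embeds into $\Phi$, which is $A$. By coherence and $\omega_1$-completeness, the measures $\mu_{d_s}$ make this tree homogeneous. Homogeneously Suslin sets are determined, by Martin's theorem \cite[\S2]{MS89}.

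Let $d$ consist of the root and one terminal child, and let $d'$ consist of the root and two such children. Both embeddings $d\to d'$ project $\mu_{d'}$ to $\mu_d$. If $\mu_d$ were principal, almost every embedding of $d'$ would identify the two children. So $\mu_d$ is a nonprincipal measure, and a measurable cardinal exists.
\end{proof}

\section{The Martin--Solovay dendrogram}\label{sec:MS}

In this section, we construct an $n$-dendrogram from measures at level $n-1$. We put a measure family on it in the next section.

\subsection{Bases}

Let $n\ge1$, and let $\Psi$ be an $(n-1)$-dendrogram. For $s\in\Lambda_n$ put $T_s=\{(s,e)\mid e\in\Psi^{b_s}\}$. The union $T$ of these sets is a tree, with $(s,e)^-=(s^-,e\res b_{s^-})$. We call $s$ the label of $(s,e)$. The set $T_\varnothing$ has one element $t_0$, the root of $T$.

\begin{definition}
An \emph{$n$-base for $\delta$} consists of an inner model $W$ of $\ZF$ with $V_\delta\in W$, an $(n-1)$-dendrogram $\Psi\in W$, and ultrafilters $\nu_s$ on $\calP(T_s)\cap W$ for $s\in\Lambda_n$, such that the following hold.
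\begin{enumerate}
\item[(B1)] If $X\in\nu_{s^-}$, then $\{t\in T_s\mid t^-\in X\}\in\nu_s$.
\item[(B2)] Every function $T_s\to\calP(V_\delta)$ in $W$ is constant on a set in $\nu_s$.
\item[(B3)] Let $B$ be an infinite branch of $\Lambda_n$ such that $b_B$ is a dendrogram, and let $X_s\in\nu_s$ for $s\in B$. Then some infinite branch of $T$ meets every $X_s$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:base}
\leavevmode
\begin{enumerate}
\item If $V_\delta^\sharp$ exists, there is a $1$-base for $\delta$ with $W=L(V_\delta)$.
\item If some $(n-1)$-dendrogram carries a $\gamma$-family with $\gamma>2^{|V_\delta|}$, there is an $n$-base for $\delta$ with $W=V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (2), let $\nu_s$ be the copy of $\mu_{b_s}$ on $T_s$. The three conditions are immediate.

For (1), let $\Psi$ be the $\omega_1$-th member of the class $I$ of indiscernibles, regarded as a $0$-dendrogram. Put $X\in\nu_s$ if there is a tail of $I\cap\Psi$ such that $X$ contains every $(s,e)$ with values in that tail.

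Let $h\colon T_s\to\calP(V_\delta)$ be in $W$. Define it from finitely many indiscernibles and parameters in $V_\delta\cup\{V_\delta\}$. Take a tail above those of the indiscernibles that are below $\Psi$. For each $v\in V_\delta$, the truth of $v\in h(s,e)$ is the same for all $e$ with values in this tail. This gives (B2) and shows that $\nu_s$ is an ultrafilter. Condition (B1) is clear. For (B3), countably many tails contain a common tail, into which every countable well-order embeds.
\end{proof}

Our goal is the following stepping-up theorem.

\begin{theorem}\label{thm:step}
Suppose that $(W,\Psi,\lag\nu_s\rag)$ is an $n$-base for $\delta$ and that $\delta$ is Woodin in $W$. For every measurable $\rho<\delta$, some $n$-dendrogram $\Phi$ carries a $\rho$-family. If $\delta$ is inaccessible, then $|\Phi|<\delta$.
\end{theorem}

We fix these data, and a normal measure $U$ on $\rho$, until the theorem is proved. \emph{From now on, an $A$-strong cardinal is also required to be greater than $\rho$.}

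\subsection{Types}

For $t\in T$ and an ordinal $\beta$, define subsets of $V_\delta$ by recursion on $\beta$:
\begin{align*}
Q(t,\beta)&=\{(\kappa,\,P(t,\alpha)\cap V_\kappa)\mid\alpha<\beta,\ \kappa\text{ is $P(t,\alpha)$-strong}\},\\
P(t,\beta)&=\{(s,\,\lambda,\,Q(t',\beta)\cap V_\lambda)\mid t'\in T_s,\ (t')^-=t,\ \lambda\text{ is $Q(t',\beta)$-strong}\}.
\end{align*}
This recursion takes place in $W$. So each of these sets has unboundedly many strong cardinals below $\delta$.

The sets $Q(t,\beta)$ increase with $\beta$, and $T$ is a set. Hence there is $\theta$ with $Q(t,\theta+1)=Q(t,\theta)$ for all $t\in T$. Write $Q(t)=Q(t,\theta)$ and $P(t)=P(t,\theta)$. By the choice of $\theta$,
\begin{equation}\label{eq:stable}
\kappa\text{ is $P(t)$-strong}\implies(\kappa,P(t)\cap V_\kappa)\in Q(t).
\end{equation}

\subsection{The dendrogram}

We define the nodes $w$ of $\Phi$ by recursion on their height. With each $w$ we define a function $F_w\colon T_{\ell(w)}\to\Ord$ in $W$, a set $P_w\in W$, and a $P_w$-strong cardinal $\kappa_w$, such that
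\begin{equation}\label{eq:Pw}
\forall(\nu_{\ell(w)})t\ \big[P(t,F_w(t))=P_w\big].
\end{equation}
We write $p_w=(\kappa_w,P_w\cap V_{\kappa_w})$.

For the root $w_0$, put $F_{w_0}(t_0)=\theta$ and $P_{w_0}=P(t_0)$, and let $\kappa_{w_0}$ be the least $P(t_0)$-strong cardinal.

Suppose that $w$ is given and that $s$ is a child of $\ell(w)$ in $\Lambda_n$. By (B2) there is a set $Q_{w,s}\in W$ such that
\[
\forall(\nu_s)t\ \big[Q(t,F_w(t^-))=Q_{w,s}\big].
\]
Let $\lambda_{w,s}$ be the least $Q_{w,s}$-strong cardinal above $\kappa_w$, and put
\[
v_{w,s}=Q_{w,s}\cap V_{\lambda_{w,s}},\qquad q_{w,s}=(s,\lambda_{w,s},v_{w,s}).
\]
The children of $w$ with label $s$ are the sequences $w'=w^\frown\lag(s,\xi,p)\rag$ with $\xi<\rho$ and $p\in v_{w,s}$.

Let $w'$ be such a child, with $p=(\kappa,u)$. For $t\in T_s$, let $F_{w'}(t)$ be the least $\alpha<F_w(t^-)$ such that $\kappa$ is $P(t,\alpha)$-strong and $u=P(t,\alpha)\cap V_\kappa$. If there is no such $\alpha$, put $F_{w'}(t)=0$. Since $p\in Q_{w,s}$, such an $\alpha$ exists for almost all $t$. Thus
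\begin{equation}\label{eq:descent}
\forall(\nu_s)t\ \big[F_{w'}(t)<F_w(t^-)\big].
\end{equation}
Use (B2) to define $P_{w'}$ by \eqref{eq:Pw}, and put $\kappa_{w'}=\kappa$. Then $\kappa_{w'}$ is $P_{w'}$-strong and $p_{w'}=p$.

We order each row by $\xi$ first, and then by a fixed well-order of $V_\delta$ applied to $(s,p)$.

\begin{proposition}\label{prop:Phi}
$\Phi$ is an $n$-dendrogram, and $|\Phi|<\delta$ if $\delta$ is inaccessible. Moreover, $q_{w,s}\in P_w$ for all $w$ and $s$ as above.
\end{proposition}
\begin{proof}
The rows are well-ordered by definition. Suppose that $w_0,w_1,\dots$ is an infinite branch $B$ such that $b_B$ is a dendrogram. By (B3) and \eqref{eq:descent}, there is a branch $t_0,t_1,\dots$ of $T$ with $F_{w_{k+1}}(t_{k+1})<F_{w_k}(t_k)$ for all $k$. This is impossible.

If $\delta$ is inaccessible, each node has fewer than $\delta$ children, and so $|\Phi|<\delta$.

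For the last claim, use (B1) to pick $t\in T_s$ with $Q(t,F_w(t^-))=Q_{w,s}$ and $P(t^-,F_w(t^-))=P_w$. By the definition of $P$, the node $t$ witnesses $q_{w,s}\in P_w$.
\end{proof}

\section{The measurability of the dendrogram}

In this section, we construct a $\rho$-family on $\Phi$ and deduce the main theorem. By passing to isomorphic copies, we assume that every $n$-dendrogram of size less than $\rho$ that we consider belongs to $V_\rho$. All elementary embeddings below have critical point above $\rho$, so they fix these dendrograms and the embeddings between them.

\subsection{States}

\begin{definition}
Let $D\in V_\rho$ be an $n$-dendrogram. We define the \emph{$x$-states}, for all $x\in D$ at once, by recursion on their first entries. An $x$-state is a triple $\sigma=(\kappa,u,g)$ such that:
\begin{enumerate}
\item $\kappa>\rho$ is a limit ordinal and $u\subseteq V_\kappa$. We put $\head\sigma=(\kappa,u)$.
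\item $g$ is a function on the set of pairs $(y,q)$ such that $y$ is a child of $x$ and $q\in u$ has the form $(\ell(y),\lambda,v)$ for a limit ordinal $\lambda>\rho$.
\item For each such pair, $g(y,q)$ is a $\rho$-complete measure on $V_\lambda$ that concentrates on the $y$-states $\tau$ with $\head\tau\in v$.
\end{enumerate}
\end{definition}

In (2) we automatically have $\lambda<\kappa$, so the recursion is legitimate. Also $g\subseteq V_\kappa$, and hence $\sigma\in V_{\kappa+\omega}$.

An embedding $f\colon d\to D$ induces a \emph{restriction map} $r_f$ from $f(x)$-states over $D$ to $x$-states over $d$, for each $x\in d$. It is defined by the same recursion:
\[
r_f(\kappa,u,g)=(\kappa,u,g'),\qquad g'(y,q)=(r_f)_*\,g(f(y),q).
\]
This map preserves heads. It therefore sends states in $V_\lambda$ into $V_\lambda$ when $\lambda$ is a limit ordinal.

For a state with first entry $\kappa$, both recursions refer only to $V_{\kappa+\omega}$. So we have the following \emph{absoluteness}: an inner model of $\ZFC$ that contains $V_{\kappa+\omega}$ has the same states with first entry at most $\kappa$ as $V$, and the same restriction maps on them.

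The next lemma is the only place where we use the condition on the infinite branches of $D$.

\begin{lemma}\label{lem:root}
To each $n$-dendrogram $D\in V_\rho$ we can assign a state $\sigma^D$ for the root of $D$, with head $p_{w_0}$, so that $r_f(\sigma^D)=\sigma^d$ for every embedding $f\colon d\to D$.
\end{lemma}
\begin{proof}
We first make some choices that do not depend on $D$. For each $t\in T$ and each $q=(s,\lambda,v)\in P(t)$, choose:
\begin{itemize}
\item a child $t'\in T_s$ of $t$ such that $\lambda$ is $Q(t')$-strong and $v=Q(t')\cap V_\lambda$;
\item a $P(t')$-strong cardinal $\kappa'>\lambda$;
\item a $(Q(t'),\kappa'+\omega)$-strong extender embedding $i\colon V\to M$ with critical point $\lambda$.
\end{itemize}

Consider the tree of pairs $(x,t)\in D\times T$ in which $x$ and $t$ have the same label. An infinite branch would give an infinite branch $B$ of $D$ and an embedding $b_B\to\Psi$. Then $b_B$ would be a dendrogram, which is impossible. So this tree is well-founded.

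By recursion on it, we define for every $P(t)$-strong $\kappa$ an $x$-state
\[
\sigma^D(x,t,\kappa)=(\kappa,\,P(t)\cap V_\kappa,\,g).
\]
Let $y$ be a child of $x$, and let $q=(\ell(y),\lambda,v)\in P(t)\cap V_\kappa$. Take $t'$, $\kappa'$ and $i\colon V\to M$ as chosen for $t$ and $q$. Put $\tau=\sigma^D(y,t',\kappa')$ and
\[
g(y,q)=\{X\subseteq V_\lambda\mid\tau\in i(X)\}.
\]
We have $\tau\in V_{\kappa'+\omega}\subseteq i(V_\lambda)$, so this is a $\lambda$-complete measure on $V_\lambda$. By absoluteness, $\tau$ is a $y$-state in $M$. By \eqref{eq:stable} and the strength of $i$,
\[
\head\tau=(\kappa',P(t')\cap V_{\kappa'})\in Q(t')\cap V_{\kappa'+\omega}\subseteq i(v).
\]
Hence $g(y,q)$ concentrates on the $y$-states with head in $v$, as required.

Now let $f\colon d\to D$ be an embedding. We show by induction on $(x,t)$ that
\[
r_f\big(\sigma^D(f(x),t,\kappa)\big)=\sigma^d(x,t,\kappa).
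\]
For given $y$ and $q$, both constructions use the same $t'$, $\kappa'$ and $i$. Let $\tau=\sigma^D(f(y),t',\kappa')$. The image under $r_f$ of the measure derived from $i$ and $\tau$ is the measure derived from $i$ and $i(r_f\res V_\lambda)(\tau)$. This last object is $r_f(\tau)$ by absoluteness, and $r_f(\tau)=\sigma^d(y,t',\kappa')$ by induction.

Finally, let $\sigma^D=\sigma^D(x,t_0,\kappa_{w_0})$, where $x$ is the root of $D$.
\end{proof}

\subsection{Construction of a measure family}

A \emph{position for $x\in D$} is a pair $z=(w,\sigma)$ such that $w\in\Phi$, $\ell(w)=\ell(x)$, and $\sigma$ is an $x$-state with head $p_w$. We write $w(z)=w$. By Lemma~\ref{lem:root}, $z^D=(w_0,\sigma^D)$ is a position for the root. Restriction acts on positions by $r_f(w,\sigma)=(w,r_f(\sigma))$.

For each $w\in\Phi$ and each child $s$ of $\ell(w)$, fix a $(P_w,\lambda_{w,s}+\omega)$-strong extender embedding $j_{w,s}$ with critical point $\kappa_w$. These choices again do not depend on $D$.

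\begin{lemma}\label{lem:stretch}
Let $z=(w,\sigma)$ be a position for $x\in D$, with $\sigma=(\kappa_w,u,g)$. Let $y$ be a child of $x$ with label $s$. Then
\[
m^D(z,y)=j_{w,s}(g)(y,q_{w,s})
\]
is defined, and it is a $\rho$-complete measure that concentrates on the $y$-states with head in $v_{w,s}$. If $f\colon d\to D$ is an embedding and $y=f(\bar y)$, then
\[
(r_f)_*\,m^D(z,y)=m^d(r_f(z),\bar y).
\]
\end{lemma}
\begin{proof}
Write $j\colon V\to M$ for $j_{w,s}$ and $\lambda$ for $\lambda_{w,s}$. Since $u=P_w\cap V_{\kappa_w}$, Proposition~\ref{prop:Phi} gives
\[
q_{w,s}\in P_w\cap V_{\lambda+\omega}\subseteq j(u).
\]
In $M$, $j(\sigma)$ is an $x$-state. So $j(g)(y,q_{w,s})$ is defined, and $M$ regards it as a $\rho$-complete measure on $V_\lambda$ concentrating on the $y$-states with head in $v_{w,s}$. As $V_{\lambda+\omega}\subseteq M$, the same is true in $V$.

Let $r_f(\sigma)=(\kappa_w,u,g')$. By elementarity, $M$ satisfies
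\[
j(g')(\bar y,q_{w,s})=(r_f)_*\,j(g)(y,q_{w,s}).
\]
By absoluteness this also holds in $V$.
\end{proof}

In the situation of the lemma, define a $\rho$-complete measure $N^D(z,y)$ on the positions for $y$ by
\begin{equation}\label{eq:N}
X\in N^D(z,y)\iff\forall(U)\xi\ \forall(m^D(z,y))\tau\ \Big[\big(w^\frown\lag(s,\xi,\head\tau)\rag,\ \tau\big)\in X\Big].
\end{equation}
Restriction preserves heads, so Lemmas~\ref{lem:root} and~\ref{lem:stretch} give
\begin{equation}\label{eq:natural}
r_f(z^D)=z^d,\qquad(r_f)_*\,N^D(z,f(y))=N^d(r_f(z),y).
\end{equation}

\begin{definition}
Let $a$ be a finite subtree of $D$. List its nodes in the level order as $x_0,\dots,x_k$, so that $x_0$ is the root and parents precede their children. Put $z_{x_0}=z^D$. Define a $\rho$-complete measure $\mu^D_a$ on the functions $a\to\Phi$ by letting $X\in\mu^D_a$ iff
\begin{equation}\label{eq:mu}
\forall\big(N^D(z_{x_1^-},x_1)\big)z_{x_1}\ \cdots\ \forall\big(N^D(z_{x_k^-},x_k)\big)z_{x_k}\ \big[\lag w(z_x)\mid x\in a\rag\in X\big].
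\end{equation}
For a finite $n$-dendrogram $d$, put $\mu_d=\mu^d_d$.
\end{definition}

\begin{proposition}
$\mu_d$ concentrates on $\Phi^d$.
\end{proposition}
\begin{proof}
By \eqref{eq:N}, almost every function preserves the root, labels and immediate predecessors. Let $y<y'$ lie in one row. The quantifier for $y'$ comes after the one for $y$, and $U$ contains the tails of $\rho$. So almost always the ordinal $\xi$ chosen for $y'$ exceeds the one chosen for $y$. Thus the row orders are preserved. Injectivity follows by induction on height.
\end{proof}

\subsection{The coherence of the measure family}

\begin{lemma}\label{lem:ambient}
Let $d$ be finite and $f\colon d\to D$ an embedding. The image of $\mu^D_{f[d]}$ under $e\mapsto e\circ f$ is $\mu_d$. In particular, $\mu^D_a=\mu_a$ for every finite subtree $a\subseteq D$.
\end{lemma}
\begin{proof}
Since $f$ preserves the level order, the two instances of \eqref{eq:mu} have their quantifiers in corresponding order. The innermost formula depends only on the nodes $w(z_x)$, and $r_f$ does not change them. Working from the inside out, use \eqref{eq:natural} to replace the quantifier over $z_{f(x)}$ by a quantifier over $r_f(z_{f(x)})$, a position for $x\in d$. At the end use $r_f(z^D)=z^d$. What results is the definition of $\mu_d$.
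\end{proof}

\begin{proposition}[Coherence]
If $f\colon d\to d'$ is an embedding of finite $n$-dendrograms, then the image of $\mu_{d'}$ under $e\mapsto e\circ f$ is $\mu_d$.
\end{proposition}
\begin{proof}
Let $a=f[d]$, and consider \eqref{eq:mu} for $\mu_{d'}$ and a set $X$ that depends only on the restriction to $a$. Since $a$ is closed under predecessors, the measures for nodes of $a$ do not depend on the variables for nodes outside $a$. So the quantifiers for nodes outside $a$ can be deleted, starting with the last. Hence $\mu_{d'}$ projects to $\mu^{d'}_a$, and Lemma~\ref{lem:ambient} applies.
\end{proof}

\subsection{The \texorpdfstring{$\rho$}{rho}-completeness of the measure family}

\begin{proposition}[$\rho$-completeness]
Let $D\in V_\rho$ be an $n$-dendrogram, and let $X_a\in\mu_a$ for every finite subtree $a\subseteq D$. Then there is an embedding $e\colon D\to\Phi$ with $e\res a\in X_a$ for all $a$.
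\end{proposition}
\begin{proof}
We may assume $X_a\subseteq\Phi^a$. By Lemma~\ref{lem:ambient}, $X_a\in\mu^D_a$. The level order of $D$ is a well-order. We choose a position $z_y$ for each $y\in D$ by recursion along it, starting with $z^D$ at the root. We maintain the following for every finite subtree $a$:
\begin{quote}
Formula \eqref{eq:mu} for $X_a$ stays true when the variables for the nodes already treated are given their chosen values and their quantifiers are removed.
\end{quote}

Suppose that $y$ is the next node. For each $a$ containing $y$, the outermost remaining quantifier is $\forall(N^D(z_{y^-},y))z_y$. So $a$ determines a set of acceptable values of $z_y$ that is large for $N^D(z_{y^-},y)$. This measure is the same for all such $a$, it is $\rho$-complete, and there are fewer than $\rho$ sets $a$. Choose $z_y$ acceptable for all of them. The requirements for the other subtrees do not change. Limit stages need no argument, because each $a$ is finite.

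Put $e(y)=w(z_y)$. Then $e\res a\in X_a\subseteq\Phi^a$ for every $a$, so $e$ is an embedding as required.
\end{proof}

Thus $\lag\mu_d\rag_d$ is a $\rho$-family on $\Phi$. Together with Proposition~\ref{prop:Phi}, this proves Theorem~\ref{thm:step}.

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $k=1,\dots,n$ that some $k$-dendrogram carries a $\gamma$-family for every uncountable $\gamma<\delta_{n-k+1}$. Write $\eta=\delta_{n-k+1}$.

There is a $k$-base for $\eta$ such that $\eta$ is Woodin in its model $W$. For $k=1$ this is Lemma~\ref{lem:base}(1). For $k>1$, $\eta$ is Woodin in $V$, and $2^{|V_\eta|}$ is below $\delta_{n-k+2}$, which is a limit of inaccessible cardinals. So the induction hypothesis and Lemma~\ref{lem:base}(2) give a base with $W=V$.

The measurable cardinals $\rho<\eta$ are unbounded in $\eta$. For each of them, Theorem~\ref{thm:step} gives a $k$-dendrogram $\Phi_\rho$ with a $\rho$-family. Form the sum of the $\Phi_\rho$ by identifying their roots and concatenating the rows of children of the root in the order of $\rho$. The sum is a $k$-dendrogram into which every $\Phi_\rho$ embeds. By Lemma~\ref{lem:transfer}, it carries a $\gamma$-family for every uncountable $\gamma<\eta$.

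For $k=n$, the largest pruned subtree of the sum represents the desired $n$-ptyx.
\end{proof}

\begin{corollary}\label{cor:strength}
Let $n\ge1$.
\begin{enumerate}
\item If $\delta_1<\dots<\delta_n$ are Woodin cardinals below a measurable cardinal, then $V_{\delta_1}$ satisfies $\ZFC$ and `there is a measurable $n$-ptyx.'
\item If there is a measurable $n$-ptyx, then there is a transitive set model of $\ZFC$ with $n$ Woodin cardinals, and there is one of $\ZFC$ with $\bfPi^1_{n+1}$-determinacy.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), use a single $\Phi_\rho$ in the last step of the preceding proof. It has size less than the inaccessible cardinal $\delta_1$. So a copy of it, together with the measures for the finite dendrograms in $V_\omega$, belongs to $V_{\delta_1}$. The required properties are absolute to $V_{\delta_1}$.

For (2), Proposition~\ref{prop:det} gives $\bfPi^1_{n+1}$-determinacy and a measurable cardinal $\kappa$. Then $V_\kappa$ is the second model. By \cite[Corollary 2.2]{MSW}, $\bfPi^1_{n+1}$-determinacy implies that $M_n^\sharp(x)$ exists and is $\omega_1$-iterable for every real $x$. Cutting $M_n^\sharp$ at the critical point of its top measure gives the first model.
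\end{proof}

By G\"odel's second incompleteness theorem, $n$ Woodin cardinals, if consistent, do not prove the consistency of a measurable $n$-ptyx. The same holds for $\bfPi^1_{n+1}$-determinacy.

\begin{example}
Let $\delta$ be Woodin and $\kappa>\delta$ measurable. The measurable dilators built above can be taken in $V_\kappa$. By Lemma~\ref{lem:transfer}, every dilator that embeds all dilators in $V_\kappa$ is then $\gamma$-measurable for all uncountable $\gamma<\delta$.

Jeon \cite[\S4.2]{Jeon} shows that the flower $\alpha\mapsto j_{0,\alpha}(\kappa)$, obtained by iterating a normal measure on $\kappa$, embeds every flower in $V_\kappa$. So its derivative embeds every dilator in $V_\kappa$ and is measurable. The Martin flower has the same embedding property for the critical point $\kappa$ of an iterable rank-into-rank embedding \cite[\S5.3]{Jeon}. That $\kappa$ is a measurable limit of Woodin cardinals. Hence, in $\ZFC$, the measurability of Jeon's dilator also follows from our theorem.
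\end{example}

\section{Final remarks}

Corollary~\ref{cor:strength} determines how many Woodin cardinals a measurable $n$-ptyx requires, but it is not an equiconsistency. A natural candidate for an exact statement is the converse of Proposition~\ref{prop:det}: if every $\bfPi^1_{n+1}$ set is homogeneously Suslin, must there be a measurable $n$-ptyx? This is true for $n=0$, since both sides say that a measurable cardinal exists. We do not know the answer for $n\ge1$. Our proof treats all children of a node alike by drawing on one state, and we see no way to recover states from an arbitrary homogeneous tree.

We have also not settled the conjecture of Kechris and Jeon \cite[\S7]{Jeon} that $\bfPi^1_{n+1}$-determinacy is equivalent to the existence of a \emph{half-measurable} $n$-ptyx $\Phi$. There the measures need only be defined on the sets that lie in the least admissible set containing $\Phi$ and some real. Our dendrogram codes types over $V_\delta$, and we have no control over its admissible closure. It seems likely that one needs a canonical dendrogram on ordinals and a Kechris--Martin theorem for it, of the kind developed in Zhu's work on higher sharps \cite{Zhu}.

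\begin{thebibliography}{99}

\bibitem{Girard81} J.-Y. Girard, \emph{$\Pi^1_2$-logic, Part 1: Dilators}, Ann. Math. Logic \textbf{21} (1981), 75--219.

\bibitem{GR85} J.-Y. Girard and J.-P. Ressayre, \emph{\'El\'ements de logique $\Pi^1_n$}, Recursion Theory, Proc. Sympos. Pure Math. 42, Amer. Math. Soc., 1985, 389--445.

\bibitem{Jeon} H. Jeon, \emph{Martin's measurable dilator}, arXiv:2503.12713, 2025.

\bibitem{Kanamori} A. Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, 2003.

\bibitem{Kechris} A. S. Kechris, unpublished notes on dilators and ptykes, as reported in \cite{Jeon}.

\bibitem{KS72} A. P. Kirman and D. Sondermann, \emph{Arrow's theorem, many agents, and invisible dictators}, J. Econom. Theory \textbf{5} (1972), 267--277.

\bibitem{Martin70} D. A. Martin, \emph{Measurable cardinals and analytic games}, Fund. Math. \textbf{66} (1970), 287--291.

\bibitem{Martin80} D. A. Martin, \emph{Infinite games}, Proceedings of the International Congress of Mathematicians (Helsinki, 1978), Acad. Sci. Fennica, 1980, 269--273.

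\bibitem{MSo69} D. A. Martin and R. M. Solovay, \emph{A basis theorem for $\Sigma^1_3$ sets of reals}, Ann. of Math. \textbf{89} (1969), 138--159.

\bibitem{MS89} D. A. Martin and J. R. Steel, \emph{A proof of projective determinacy}, J. Amer. Math. Soc. \textbf{2} (1989), 71--125.

\bibitem{MSW} S. M\"uller, R. Schindler and W. H. Woodin, \emph{Mice with finitely many Woodin cardinals from optimal determinacy hypotheses}, J. Math. Log. \textbf{20} (2020), 1950013.

\bibitem{Neeman} I. Neeman, \emph{Determinacy in $L(\mathbb{R})$}, Handbook of Set Theory, Springer, 2010, 1877--1950.

\bibitem{Zhu} Y. Zhu, \emph{The higher sharp I: on $M_1^{\#}$}, arXiv:1604.00481, 2016.

\end{thebibliography}

\end{document}
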